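\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\cC}{\mathcal{C}}
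\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\rr}{\mathsf{r}}

\title{Rough nonlocal diffusions at the optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear Fokker-Planck equation of a McKean-Vlasov diffusion whose common noise is an $\alpha$-H\"older rough path. For every $\alpha\in(0,\frac12]$ we prove well-posedness in the space of probability measures when the drift and the diffusion coefficient are bounded and Lipschitz and the rough coefficient has $1/\alpha$ bounded derivatives in the space and measure variables. Neither ellipticity nor moments are required, and the exponent $1/\alpha$ cannot be lowered. If the rough coefficient has more than $1/\alpha-1$ derivatives, we prove a superposition principle for bounded measurable drift and diffusion. The main tool is a change of variables which turns the rough equation into a classical one and is smoother than the rough coefficient itself.

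\bigskip
MSC Classification Numbers: 60L20, 60L50, 60H10, 35Q84.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a large system of particles in mean-field interaction, each driven by its own Brownian motion and all driven by one common signal. If the signal is a fixed rough path $\bZ$, a typical particle is described in the limit by the McKean-Vlasov equation
\begin{equation}\label{eq:MV}
dX_t=b_t(X_t,\mu_t)\,dt+\sigma_t(X_t,\mu_t)\,dW_t+\beta(X_t,\mu_t)\,d\bZ_t,\qquad \mu_t=\cL(X_t),
\end{equation}
and the population by the nonlocal Fokker-Planck equation
\begin{equation}\label{eq:FP}
\partial_t\mu=\tfrac12\Tr\nabla^2\big(\sigma\sigma^T(\cdot,\mu)\,\mu\big)-\Div\big(b(\cdot,\mu)\,\mu\big)-\Div\big(\beta(\cdot,\mu)\,\mu\big)\,\dot{\bZ}.
\end{equation}
Coghi and Nilssen \cite{CN} proved that \eqref{eq:FP} is well posed on $\R^d$ when $\bZ$ is $\alpha$-H\"older with $\alpha>\frac13$, the initial law has a second moment, $\beta$ is linear in the measure, and the coefficients belong to the Sobolev space $H^k$ in $x$ with $k>9+d$.

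One would like to assume only what the two parts of \eqref{eq:MV} need separately: Lipschitz continuity of $b$ and $\sigma$, as in It\^o's theory, and $1/\alpha$ derivatives of $\beta$, as for rough differential equations. We show that this is enough, for every roughness. Below, $\cC^\ell$ is the class of bounded functions of $(x,\mu)$ with $\ell$ bounded derivatives in the H\"older sense, see Section \ref{sec:measures}.

\begin{theorem*}[see Theorems \ref{thm:nonlinear superposition}, \ref{thm:existence}, \ref{thm:uniqueness} and \ref{thm:sharp}]
Let $\alpha\in(0,\frac12]$, let $\bZ$ be a weakly geometric $\alpha$-H\"older rough path, and let $b,\sigma$ be bounded and Borel.
\begin{enumerate}[label=(\roman*)]
\item If $b,\sigma$ are Lipschitz in $(x,\mu)$ and $\beta\in\cC^{1/\alpha}$, then for every initial law $\mu_0$ equation \eqref{eq:FP} has exactly one probability-valued solution. It is the law of the unique strong solution of \eqref{eq:MV}, and it is H\"older continuous with respect to $\mu_0$.
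\item For every $\ell<1/\alpha$, uniqueness fails for some such $\bZ$ and some $\beta\in\cC^\ell$, with $b=\sigma=0$.
\item If $\beta\in\cC^\ell$ for some $\ell>1/\alpha-1$, then the solutions of \eqref{eq:FP} are exactly the time marginals of weak solutions of \eqref{eq:MV}. Solutions exist if $b,\sigma$ are continuous in $(x,\mu)$.
\end{enumerate}
\end{theorem*}

The difficulty is to show that an arbitrary solution of \eqref{eq:FP} is carried by a process. Freeze the measure in the coefficients, so that the equation is linear. The usual argument tests it against a solution of the backward equation. This solution must have more than $1/\alpha$ derivatives, which is out of reach when $\sigma$ is degenerate and only Lipschitz. Another option is to remove the rough term by composing with the inverse of its flow. But It\^o's formula needs two derivatives of the flow. These are not available under (i), and under (iii) there need not be a flow at all.

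We remove the rough term only up to a drift. We construct diffeomorphisms $G_t$ and a bounded vector field $c_t$ such that, formally,
\begin{equation}\label{eq:formal G}
\partial_tG+\nabla G\,\beta\,\dot{\bZ}=c .
\end{equation}
The freedom to choose $c$ gains regularity. Heuristically, $G$ has to compensate the part of $\beta$ at spatial scale $\eps$ only during a time $\eps^{1/\alpha}$, over which $Z$ moves by $\eps$; slower oscillations are left to $c$. As a result $G$ has almost one derivative \emph{more} than $\beta$. Under (iii) this is more than $1/\alpha\geq2$ derivatives. Hence $G_t$ may be used in test functions, and the image of $\mu_t$ under $G_t$ solves a classical Fokker-Planck equation with bounded coefficients.

\subsubsection*{Existing literature}

Friz, Hocquet and L\^e \cite{FHL} developed rough stochastic differential equations for $\alpha>\frac13$, using the stochastic sewing lemma \cite{Le}. Their results include weak existence, and uniqueness at the critical exponent. In \cite{FHL25} they solved \eqref{eq:MV} for $\alpha>\frac13$ with Lipschitz $b,\sigma$ and without moment assumptions. We borrow from them the notion of solution for the stochastic equations and the way regularity in $\mu$ is measured. See \cite{BCD} for mean-field equations driven by random rough paths, and \cite{Huber} for the rough martingale problem and a Yamada-Watanabe theorem.

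For equation \eqref{eq:FP}, the best result we know of is due to Bugini, Friz and Stannat \cite{BFS25}. For $\alpha>\frac13$ and initial laws with a second moment, they allow nonlinear dependence on $\mu$ under assumptions which do not depend on the dimension. Their uniqueness proof is by duality and rests on the backward solutions of \cite{BFS24}, which are constructed for $b,\sigma\in C^3_b$ and $\beta\in C^5_b$. Equations without diffusion are studied in \cite{BDFT,GLN,NV}, the first and last of these also for $\alpha\le\frac13$.

The superposition principle for classical diffusions is due to Figalli \cite{Figalli} and Trevisan \cite{Trevisan}. When the common noise is Brownian and the equation is read in the It\^o sense, well-posedness was proved in \cite{CG} and a superposition principle in \cite{LSZ}. Those arguments use the martingale structure of the common noise.

Several ideas below come from elsewhere. Flow transformations of Doss-Sussmann type were applied to rough stochastic equations in \cite{CDFO}, and exchanging a singular term for a better drift is the idea of Zvonkin \cite{Zvonkin}. Our dyadic construction of $G$ shares an error equally between the two halves of an interval, as in the extension theorem of Lyons and Victoir \cite{LV}. The description of rough equations by approximate flows comes from \cite{Davie,Bailleul,BL}. The doubling argument at the critical exponent, and the use of a spiral to disprove uniqueness, go back to Davie \cite{Davie}.

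\subsubsection*{Main contributions}

Compared with \cite{CN,BFS25}, we lower the regularity of $b,\sigma$ to Lipschitz continuity and that of $\beta$ to the optimal exponent, endpoint included. We also cover all $\alpha\le\frac12$ and remove the moment condition. To our knowledge the following are new as well: the change of variables \eqref{eq:formal G}, the rough superposition principle (already for linear equations and $\alpha>\frac13$), and the well-posedness of \eqref{eq:MV} with Lipschitz $b,\sigma$ for $\alpha\le\frac13$.

As a by-product, rough stochastic equations with nondegenerate noise are well posed with a bounded measurable drift and almost one derivative less on $\beta$ (Corollary \ref{cor:elliptic}). Weak well-posedness with irregular coefficients was recently obtained in the Young regime in \cite{BCLL}, where the rough regime is left open.

We work throughout with bounded coefficients and probability measures. We make no claim about signed solutions.

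\subsubsection*{Structure of the paper}

Section \ref{sec:notation} fixes notation. In Section \ref{sec:almost flows} we construct the change of variables for an abstract almost flow, and in Section \ref{sec:nonlinearities} we estimate the approximate flow generated by $\beta$ and $\bZ$. Section \ref{sec:linear} contains the superposition principle for linear equations. Section \ref{sec:MV} gives a priori and stability estimates for \eqref{eq:MV}. The main theorem is proved in Section \ref{sec:nonlocal}.

\section{Notations and preliminary results}\label{sec:notation}

After rescaling time we work on $[0,1]$. We fix
\[
\alpha\in(0,\tfrac12],\qquad p=1/\alpha\geq 2,\qquad N=\lfloor p\rfloor .
\]
The letter $\gamma$ always denotes a number in $(p,N+1)$, so that $1<\gamma\alpha<1+\alpha$. For $s\le u\le t$ we write $h=t-s$ and $\delta J_{sut}=J_{st}-J_{su}-J_{ut}$. The letter $\kappa$ denotes a positive exponent which may decrease from line to line and never depends on an integrability index $q$. We set $\DD_n=\{j2^{-n}:0\le j\le 2^n\}$.

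\subsection{H\"older spaces}

Let $\ell=n+\theta$ with $n\geq0$ an integer and $\theta\in(0,1]$. A function $g$ on a Banach space belongs to $C_b^\ell$ if its Fr\'echet derivatives of order $0,\dots,n$ are bounded and the last one is $\theta$-H\"older. The norm $|g|_\ell$ is the sum of these supremum norms and the H\"older seminorm. Thus $C^1_b$ consists of the bounded Lipschitz functions. The supremum norm is $|g|_\infty$.

On $\R^d$, let $g^\eps$ be the mollification of $g$ at scale $\eps\le1$ by a smooth compactly supported kernel of integral one whose moments of order $1,\dots,N$ vanish. For $0<\ell\le N+1$, integers $0\le j<\ell$ and $\lambda>0$,
\begin{equation}\label{eq:mollify}
|\nabla^j(g-g^\eps)|_\infty\lesssim\eps^{\ell-j}|g|_\ell,\qquad |g^\eps|_\lambda\lesssim\eps^{-(\lambda-\ell)_+}|g|_\ell .
\end{equation}
If $\lambda>1$ and $\eta=|\Psi-\id|_\lambda$ is small enough, then $\Psi$ is a diffeomorphism of $\R^d$ and
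\begin{equation}\label{eq:compose}
|\Psi^{-1}-\id|_\lambda\le C\eta,\qquad |g\circ\Psi^{\pm1}|_\ell\le(1+C\eta)|g|_\ell,\quad 0<\ell\le\lambda .
\end{equation}
The leading constant is $1$ because $\nabla^j(g\circ\Psi)-(\nabla^jg)\circ\Psi$ is a sum of products, each containing a derivative of $\Psi-\id$.

\subsection{Rough paths}

A weakly geometric $\alpha$-H\"older rough path $\bZ$ over $\R^m$ takes values in the free nilpotent group of step $N$. Its increments have coordinates $Z^w_{st}$, indexed by words $w$ in the letters $1,\dots,m$ of length $|w|\le N$, with $Z^\emptyset=1$. They satisfy
\[
|Z^w_{st}|\lesssim h^{|w|\alpha},\qquad Z^w_{st}=\sum_{w=vv'}Z^v_{su}Z^{v'}_{ut}\quad\text{(Chen's relation)}.
\]
By \cite[Theorems 7.32 and 7.44]{FV}, for each $s\le t$ there is a Lipschitz path $z:[0,1]\to\R^m$ with
\begin{equation}\label{eq:geodesic}
|\dot z|_\infty\lesssim h^\alpha,\qquad Z^{i_1\dots i_k}_{st}=\int_{0<r_1<\dots<r_k<1}dz^{i_1}_{r_1}\cdots dz^{i_k}_{r_k},\quad k\le N .
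\end{equation}

\subsection{Stochastic sewing}

On a filtered probability space we write $E_s=E[\,\cdot\,|\cF_s]$. For $q\geq2$, let $\|\xi\|_q$ be the $L^q$ norm and $\|\xi\|_{q|s}$ the essential supremum of $(E_s|\xi|^q)^{1/q}$. A family of $\cF_t$-measurable variables $J_{st}$ is called \emph{negligible} if, for some $\kappa>0$ and all $q<\infty$,
\begin{equation}\label{eq:negligible}
\|J_{st}\|_{q|s}\le C_q\,h^{1/2+\kappa},\qquad |E_sJ_{st}|\le Ch^{1+\kappa}.
\end{equation}
We use the stochastic sewing lemma \cite{Le} in the following form.

\begin{lemma}\label{lem:sewing}
Let $J_{st}$ be $\cF_t$-measurable. Assume either that the times range over an interval and $J$ is negligible, or that they range over a uniform grid and $J$ vanishes on consecutive points. Suppose that $\|\delta J_{sut}\|_q\le A(h)$ and $\|E_s\delta J_{sut}\|_q\le B(h)$ for all $s<u<t$, with $A,B$ nondecreasing. Then, with $h_j=2^{1-j}h$,
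\[
\|E_sJ_{st}\|_q\le\sum_{j\geq0}2^jB(h_j),\qquad \|J_{st}\|_q\le\sum_{j\geq0}\big(2^jB(h_j)+C_q2^{j/2}A(h_j)\big).
\]
The same holds with $\|\cdot\|_{q|s}$ in place of $\|\cdot\|_q$. In particular a negligible family with $\delta J=0$ vanishes.
\end{lemma}

\begin{proof}
For a finite adapted sequence $\xi_i$, the Burkholder and Minkowski inequalities give
\[
\Big\|\sum_i\xi_i\Big\|_q\le\sum_i\|E_{i-1}\xi_i\|_q+C_q\Big(\sum_i\|\xi_i\|_q^2\Big)^{1/2},
\]
and the same is true conditionally. Bisect $[s,t]$ repeatedly. On a grid, cut at a point nearest to the middle and stop at single steps. In generation $j$ at most $2^j$ intervals are cut, each of length at most $h_j$, and each contributes one term $\delta J$ to $J_{st}$. Apply the inequality to each generation. The sum of $J$ over the intervals left after $n$ generations is eventually zero on a grid, and tends to zero by the same inequality if $J$ is negligible.
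\end{proof}

\subsection{Wasserstein metric and functions of a measure}\label{sec:measures}

The coefficients are defined for $\mu\in\cP_*$, where $\cP_*$ is either the set $\cP(\R^d)$ of all probability measures, or the set of those with a finite moment of a given order $\rho\geq1$. Integrability indices satisfy $q\geq2$, and $q\geq\rho$ in the second case. The Wasserstein distance $\cW_q$ takes values in $[0,\infty]$.

We identify a function $g$ on $\R^d\times\cP_*$ with its lift $g(x,X)=g(x,\cL(X))$, and write $g[X]$ for the random variable $\omega\mapsto g(X(\omega),\cL(X))$. Pairs $(x,X)$ are measured by $|x|+\|X\|_q$. Following \cite{FHL25}, we say that $g\in\cC^\ell_q$ if the maps
\[
\R^d\times L^q(\Omega;\R^d)\ni(x,\xi)\mapsto g(x,X+\xi)
\]
are bounded in $C_b^\ell$, uniformly over all probability spaces and all $X$ with law in $\cP_*$. We write $Dg$ for their derivative. It suffices to check this on one atomless space: the $C_b^\ell$ norm is determined by restrictions to finite-dimensional affine subspaces, and these depend only on joint laws. The classes increase with $q$, and we set
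\[
\cC^\ell=\bigcup_{q<\infty}\cC_q^\ell .
\]
By Taylor's formula and H\"older's inequality, $\cC^\ell$ contains all functions
\begin{equation}\label{eq:kernel}
g(x,\mu)=\int k(x,y_1,\dots,y_r)\,\mu(dy_1)\cdots\mu(dy_r),\qquad k\in C_b^\ell,\quad r\geq0 .
\end{equation}
For $\ell\geq1$ it is stable under composition with $C_b^\ell$ functions.

Given vector fields $\beta_1,\dots,\beta_m:\R^d\times\cP_*\to\R^d$, define
\[
V_ig(x,X)=Dg(x,X)\big(\beta_i(x,X),\beta_i[X]\big),\qquad V_{i_1\dots i_k}=V_{i_1}\cdots V_{i_k}.
\]
A directional derivative $Dg(x,X)(y,\xi)$ depends on $(X,\xi)$ only through its law. Hence $V_ig$ is again a function of $(x,\cL(X))$.

\begin{lemma}\label{lem:lift}
Let $\ell>0$ and $g\in\cC_q^{\ell+1}$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta\in\cC^\ell$, then $V_ig\in\cC^\ell$.
\item If $X$ is $\mathcal G$-measurable and $\xi\in L^q$, then $Dg(x,X)(y,\xi)=Dg(x,X)(y,E[\xi|\mathcal G])$.
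\end{enumerate}
\end{lemma}

\begin{proof}
(i) Increase $q$ so that $\beta\in\cC^\ell_q$. Taylor's formula for each $\omega$ and H\"older's inequality show that $\xi\mapsto\beta_i[X+\xi]$ is of class $C_b^\ell$ from $L^{q\lceil\ell\rceil}$ to $L^q$, uniformly in $X$. Since $Dg$ is also of class $C_b^\ell$, the product rule gives $V_ig\in\cC^\ell_{q\lceil\ell\rceil}$.

(ii) This is a form of Lions' structure theorem. Let $\zeta=\xi-E[\xi|\mathcal G]$, so that $E[\zeta|X]=0$. On a suitable space take copies $\zeta_1,\dots,\zeta_n$ which are conditionally independent given $X$, with $(X,\zeta_j)$ distributed as $(X,\zeta)$. Then $Dg(x,X)(0,\zeta)=Dg(x,X)(0,\frac1n\sum_j\zeta_j)$, and $\|\frac1n\sum_j\zeta_j\|_q\lesssim n^{-1/2}\|\zeta\|_q$ tends to zero.
\end{proof}

\subsection{Classical Fokker-Planck equations}

For bounded Borel $b:[0,1]\times\R^d\to\R^d$ and $\sigma:[0,1]\times\R^d\to\R^{d\times d'}$ we write
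\[
L_t\phi=b_t\cdot\nabla\phi+\tfrac12\Tr(\sigma_t\sigma_t^T\nabla^2\phi).
\]
The next result is the superposition principle \cite{Figalli}, \cite[Theorem 2.5]{Trevisan}, combined with the passage from martingale problems to weak solutions \cite[Proposition 5.4.6]{KS}.

\begin{theorem}\label{thm:classical}
Let $\nu:[0,1]\to\cP(\R^d)$ be weakly continuous, with $\nu_t(\psi)-\nu_0(\psi)=\int_0^t\nu_r(L_r\psi)dr$ for all $t$ and all $\psi\in C_c^\infty$. Then $dY=b_t(Y)dt+\sigma_t(Y)dW$ has a weak solution with $\cL(Y_t)=\nu_t$ for every $t$.
\end{theorem}

\section{Almost flows and their conjugation}\label{sec:almost flows}

In this section we solve \eqref{eq:formal G}. The rough term enters only through the following object.

\begin{definition}\label{def:almost flow}
A family of maps $\Phi_{st}:\R^d\to\R^d$, $s\le t$, is a \emph{$\gamma$-almost flow} if $\Phi_{st}=\id+\sum_{k=1}^N\varphi^k_{st}$ and, for some constant $K$,
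\[
|\varphi^k_{st}|_{\gamma-k}\le Kh^{k\alpha},\qquad |\Phi_{ut}\circ\Phi_{su}-\Phi_{st}|_\infty\le Kh^{\gamma\alpha}.
\]
It is an \emph{almost flow} if this holds for some $\gamma\in(p,N+1)$.
\end{definition}

\begin{example}\label{ex:controlled}
Let $N=2$ and $\bZ=(Z,\ZZ)$. Let $(\beta_t,\beta'_t)$ be a controlled vector field on $\R^d$, in the sense that $|\beta_t|_{\gamma-1}+|\beta'_t|_{\gamma-2}\lesssim1$ and
\[
|\beta_t-\beta_s-\beta'_sZ_{st}|_\infty\lesssim h^{(\gamma-1)\alpha},\qquad |\beta'_t-\beta'_s|_\infty+|\nabla\beta_t-\nabla\beta_s|_\infty\lesssim h^{(\gamma-2)\alpha}.
\]
Set $F=\beta'+\nabla\beta\,\beta$ and $\Phi_{st}=\id+\beta_sZ_{st}+F_s\ZZ_{st}$. By Chen's relation,
\begin{equation}\label{eq:level two}
\Phi_{ut}\circ\Phi_{su}-\Phi_{st}=(\beta_u\circ\Phi_{su}-\beta_s-F_sZ_{su})Z_{ut}+(F_u\circ\Phi_{su}-F_s)\ZZ_{ut}.
\end{equation}
The brackets are of order $h^{(\gamma-1)\alpha}$ and $h^{(\gamma-2)\alpha}$ by Taylor's formula, so $\Phi$ is a $\gamma$-almost flow.
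\end{example}

\begin{theorem}\label{thm:conjugation}
Let $\Phi$ be a $\gamma$-almost flow and $p<\lambda<\gamma$. There exist $\kappa>0$, diffeomorphisms $G_t$ of $\R^d$ with $G_0=\id$, and a Borel map $c:[0,1]\times\R^d\to\R^d$ such that
\begin{gather}
|G_t-\id|_\lambda\le\tfrac12,\qquad \max_{0\le j\le2}|\nabla^j(G_t-G_s)|_\infty\lesssim h^\kappa,\qquad |c_t|_\kappa\lesssim1,\label{eq:G bounds}\\
\Big|G_t\circ\Phi_{st}-G_s-\int_s^tc_r\,dr\Big|_\infty\lesssim h^{1+\kappa}.\label{eq:conjugation}
\end{gather}
The constants depend only on $d,\alpha,\gamma,\lambda$ and $K$.
\end{theorem}

\begin{proof}
\textbf{Step 1: smoothing.} A dyadic interval of level $n$ is an interval $I=[s,t]$ between consecutive points of $\DD_n$. We denote its midpoint by $u$ and its halves by $I^-=[s,u]$ and $I^+=[u,t]$. With $\eps=h^\alpha$, set
\[
\Psi_I=\id+\sum_{k=1}^N(\varphi^k_{st})^\eps,\qquad \eta_n=2^{-n\alpha(\gamma-\lambda)}.
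\]
Since $\lambda>\gamma-1$, \eqref{eq:mollify} gives
\[
|\Psi_I-\id|_\lambda\lesssim\sum_k\eps^k\eps^{\gamma-k-\lambda}\lesssim\eta_n,\qquad |\Psi_I-\id|_\infty\lesssim h^\alpha,\qquad |\Psi_I-\Phi_{st}|_\infty\lesssim h^{\gamma\alpha}.
\]
We consider levels $n\geq n_0$, with $n_0$ so large that \eqref{eq:compose} applies to $\Psi_I$. As the $\Psi_I$ are uniformly Lipschitz, the almost flow property implies
\begin{equation}\label{eq:Psi defect}
|\Psi_{I^+}\circ\Psi_{I^-}-\Psi_I|_\infty\lesssim h^{\gamma\alpha}.
\end{equation}

\textbf{Step 2: construction of $G$.} Put $G_t=\id$ for $t\in\DD_{n_0}$. Once $G$ is defined at the endpoints of $I$, define it at the midpoint by
\begin{equation}\label{eq:midpoint}
G_u=\tfrac12\big(G_s\circ\Psi_{I^-}^{-1}+G_t\circ\Psi_{I^+}\big).
\end{equation}
By \eqref{eq:compose}, the numbers $m_n=\max_{t\in\DD_n}|G_t-\id|_\lambda$ satisfy $m_{n_0}=0$ and $m_{n+1}\le(1+C\eta_n)m_n+C\eta_n$. Hence $1+m_n\le\exp(C\sum_{j\geq n_0}\eta_j)$. We fix $n_0$ so that $m_n\le\frac12$ for all $n$.

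\textbf{Step 3: construction of $c$.} Define
\[
c_I=h^{-1}(G_t\circ\Psi_I-G_s),\qquad e_I=G_t\circ\Psi_{I^+}\circ\Psi_{I^-}-G_t\circ\Psi_I .
\]
From \eqref{eq:midpoint} we get
\[
G_u\circ\Psi_{I^-}-G_s=\tfrac12\big(G_t\circ\Psi_{I^+}\circ\Psi_{I^-}-G_s\big)=\big(G_t\circ\Psi_{I^+}-G_u\big)\circ\Psi_{I^-},
\]
that is,
\begin{equation}\label{eq:c recursion}
c_{I^-}=c_I+h^{-1}e_I,\qquad c_{I^+}=c_{I^-}\circ\Psi_{I^-}^{-1}.
\end{equation}
We have $\Lip(e_I)\lesssim1$ and, by \eqref{eq:Psi defect}, $|e_I|_\infty\lesssim h^{\gamma\alpha}$. Choose $\theta\in(0,1)$ with $\gamma\alpha(1-\theta)>1$. Interpolation gives $|e_I|_\theta\lesssim h^{1+\kappa}$, so
\[
|c_{I^\pm}|_\theta\le(1+C\eta_n)\big(|c_I|_\theta+C2^{-n\kappa}\big).
\]
At level $n_0$ we have $|c_I|_\theta\lesssim2^{n_0}$, and therefore $\sup_I|c_I|_\theta<\infty$. Using \eqref{eq:c recursion} once more,
\[
|c_{I^\pm}-c_I|_\infty\lesssim h^{\gamma\alpha-1}+h^{\alpha\theta}.
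\]
For $r\in[0,1)$ let $c_r$ be the uniform limit of $c_{[s,t]}$ along the dyadic intervals with $s\le r<t$, and put $c_1=0$. Then $c$ is Borel, $|c_r|_\theta\lesssim1$, and $|c_r-c_I|_\infty\lesssim h^\kappa$ for $r\in[s,t)$. Since $|\Psi_I-\Phi_{st}|_\infty\lesssim h^{\gamma\alpha}$, this proves \eqref{eq:conjugation} for dyadic intervals of level at least $n_0$. For the finitely many other dyadic intervals it is trivial.

\textbf{Step 4: arbitrary times.} On a dyadic interval,
\[
|G_t-G_s|_\infty\le|G_t-G_t\circ\Phi_{st}|_\infty+Ch\lesssim h^\alpha .
\]
By chaining, this holds for all dyadic $s,t$. Thus $G$ extends by continuity to $[0,1]$, with the same bound and with $|G_t-\id|_\lambda\le\frac12$. In particular each $G_t$ is a diffeomorphism. Since $\lambda>2$, interpolation gives the second bound in \eqref{eq:G bounds}.

Let $\cE_{st}$ be the function estimated in \eqref{eq:conjugation}. For any $s\le u\le t$,
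\[
\cE_{st}-\cE_{su}-\cE_{ut}\circ\Phi_{su}=G_t\circ\Phi_{st}-G_t\circ\Phi_{ut}\circ\Phi_{su}+\int_u^t(c_r\circ\Phi_{su}-c_r)\,dr,
\]
and hence
\begin{equation}\label{eq:subadditive}
|\cE_{st}|_\infty\le|\cE_{su}|_\infty+|\cE_{ut}|_\infty+Ch^{1+\kappa}.
\end{equation}
Choose $n$ with $2^{-n}\le h<2^{1-n}$. For $j\geq n$ let $s_j$ and $t_j$ be the first and last points of $\DD_j\cap[s,t]$. Each of $[s_n,t_n]$, $[s_{j+1},s_j]$ and $[t_j,t_{j+1}]$ is a point or a dyadic interval. By \eqref{eq:subadditive},
\[
|\cE_{t_jt}|_\infty\le|\cE_{t_{j+1}t}|_\infty+C2^{-j(1+\kappa)} .
\]
As $|\cE_{t_jt}|_\infty\to0$, summation gives $|\cE_{t_nt}|_\infty\lesssim h^{1+\kappa}$. The same argument bounds $\cE_{ss_n}$, and two more applications of \eqref{eq:subadditive} finish the proof.
\end{proof}

\section{Rough non-linearities}\label{sec:nonlinearities}

Let $\beta\in\cC^{\gamma-1}$. Set $f_\emptyset(x,\mu)=x$, $f_i=\beta_i$ and $f_{iw}=V_if_w$. By Lemma \ref{lem:lift}, $f_w\in\cC^{\gamma-|w|}$ for $1\le|w|\le N$. The Euler expansion of the rough term of \eqref{eq:MV} is
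\begin{equation}\label{eq:Euler}
\Phi_{st}(x,\mu)=x+\sum_{k=1}^N\varphi^k_{st}(x,\mu),\qquad \varphi^k_{st}=\sum_{|w|=k}f_w\,Z^w_{st}.
\end{equation}
It acts on pairs by $\bPhi_{st}(x,X)=(\Phi_{st}(x,X),\Phi_{st}[X])$. The failure of the flow property is measured by the following function of $(x,\mu)$:
\[
\Delta_{sut}=\Phi_{ut}\circ\bPhi_{su}-\Phi_{st}.
\]

\begin{proposition}\label{prop:Euler}
For $q$ large enough the following hold.
\begin{enumerate}[label=(\roman*)]
\item $|\varphi^k_{st}|_{\cC_q^{\gamma-k}}\lesssim h^{k\alpha}$ and $|\Delta_{sut}|_\infty\lesssim h^{\gamma\alpha}$.
\item If $\beta\in\cC^p$, then $|\varphi^k_{st}|_{\cC_q^{p+1-k}}\lesssim h^{k\alpha}$, and $\Lip(\Delta_{sut})\lesssim h$ with respect to $|x|+\|X\|_q$.
\item For $p<\lambda\le\gamma$ and $\phi\in C_b^\lambda(\R^d)$,
\[
\Big|\phi\circ\Phi_{st}-\sum_{|w|\le N}V_w\phi\,Z^w_{st}\Big|_\infty\lesssim h^{\lambda\alpha}|\phi|_\lambda .
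\]
\end{enumerate}
\end{proposition}

\begin{proof}
The bounds on $\varphi^k$ follow from Lemma \ref{lem:lift}. For the rest we use the geodesic method of \cite[Chapter 10]{FV}. Put $\eps=h^\alpha$, and let $z$ be the path \eqref{eq:geodesic} for the interval $[s,u]$. Let $\Theta_r$, $r\in[0,1]$, be the solution map of the ordinary differential equation
\[
\frac{d}{dr}(x_r,X_r)=\sum_i\big(\beta_i(x_r,X_r),\beta_i[X_r]\big)\,\dot z^i_r .
\]
Its vector fields are bounded and Lipschitz, so $|\Theta_r-\id|_\infty+\Lip(\Theta_r-\id)\lesssim\eps$. Iterating the chain rule gives
\begin{equation}\label{eq:Taylor ODE}
g\circ\Theta_1-\sum_{|v|\le n}V_vg\,Z^v_{su}=\sum_{|v|=n}\int_{r_1<\dots<r_n}\big(V_vg\circ\Theta_{r_1}-V_vg\big)\,dz^{v_1}_{r_1}\cdots dz^{v_n}_{r_n},
\end{equation}
where for $n=0$ the right hand side means $g\circ\Theta_1-g$. For $0\le|w|\le N$, let $\cR_w$ be this expression with $g=f_w$ and $n=N-|w|$. The functions $V_vg=f_{vw}$ on the right belong to $\cC^{\gamma-N}$, so
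\begin{equation}\label{eq:Rw}
|\cR_w|_\infty\lesssim\eps^{\gamma-|w|},\qquad |\Theta_1-\bPhi_{su}|_\infty\lesssim\eps^\gamma .
\end{equation}
The second bound follows from the first, because $(\Theta_1-\bPhi_{su})(x,X)=(\cR_\emptyset(x,X),\cR_\emptyset[X])$. Chen's relation gives
\begin{equation}\label{eq:Delta}
\Delta_{sut}=\sum_{|w|\le N}\big(\cR_w+f_w\circ\bPhi_{su}-f_w\circ\Theta_1\big)Z^w_{ut}.
\end{equation}
The function $f_w$ is Lipschitz for $|w|<N$ and $(\gamma-N)$-H\"older for $|w|=N$. So each bracket is $O(\eps^{\gamma-|w|})$, which proves (i). Taking $u=t$, $g=\phi$ and $n=N$ in \eqref{eq:Taylor ODE}, and using \eqref{eq:Rw}, proves (iii).

For (ii), let $g\in\cC_q^{1+\theta}$ with $\theta\in[0,1]$, and let $A,B$ be maps with bounded Lipschitz constants. Then
\begin{equation}\label{eq:Lip}
\Lip(g\circ A-g\circ B)\lesssim\Lip(A-B)+|A-B|_\infty^\theta .
\end{equation}
This is trivial for $\theta=0$, and for $\theta>0$ it follows by writing both increments of $g$ as integrals of $Dg$. Now $f_{vw}\in\cC^{1+(p-N)}$ when $|vw|=N$. Hence \eqref{eq:Taylor ODE} and \eqref{eq:Lip} give $\Lip(\cR_w)\lesssim\eps^{p-|w|}$, and so $\Lip(\Theta_1-\bPhi_{su})\lesssim\eps^p$. Apply \eqref{eq:Lip} again, with $\theta=1$ if $|w|<N$ and with $\theta=p-N$ if $|w|=N$. It shows that each bracket in \eqref{eq:Delta} has Lipschitz constant $O(\eps^{p-|w|})$. Therefore $\Lip(\Delta_{sut})\lesssim\eps^p=h$.
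\end{proof}

In particular, if $\beta$ does not depend on $\mu$, then \eqref{eq:Euler} is a $\gamma$-almost flow.

\begin{remark}\label{rem:time}
For $N=2$ one can also allow a controlled dependence of $\beta$ on time. Let $\beta_t$ and $\beta'_t$ be bounded in $\cC^p_q$ and $\cC_q^{p-1}$, put $F_t=\beta'_t+V\beta_t$ with $V$ built from $\beta_t$, and let $\Phi_{st}=x+\beta_sZ_{st}+F_s\ZZ_{st}$. Assume that $\beta_t-\beta_s-\beta'_sZ_{st}$ and $F_t-F_s$ have supremum norm $O(h^{(\gamma-k)\alpha})$ and Lipschitz constant $O(h^{(p-k)\alpha})$, with $k=1$ and $k=2$ respectively. Identity \eqref{eq:level two} holds with $\bPhi_{su}$, and its first bracket equals
\[
(\beta_u-\beta_s-\beta'_sZ_{su})\circ\bPhi_{su}+(\beta'_s\circ\bPhi_{su}-\beta'_s)Z_{su}+(\beta_s\circ\bPhi_{su}-\beta_s-V\beta_sZ_{su}).
\]
The last term is handled by the proof above for the field $\beta_s$, where now $\Theta_1-\bPhi_{su}$ is $O(\eps^2)$ in both norms. The other terms and the second bracket are handled by the assumption and \eqref{eq:Lip}. So Proposition \ref{prop:Euler} holds, with $\beta'_s\cdot\nabla\phi$ added to the second level in (iii). Theorems \ref{thm:nonlinear superposition}, \ref{thm:existence} and \ref{thm:uniqueness} extend to this case, since they use only that proposition and the continuity of $\Phi$ in time.
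\end{remark}

\section{Linear rough PDE}\label{sec:linear}

In this section $\Phi$ is a $\gamma$-almost flow, and $b,\sigma$ are bounded Borel functions of $(t,x)$.

\begin{definition}\label{def:linear}
A weakly continuous path $\mu:[0,1]\to\cP(\R^d)$ solves the \emph{Fokker-Planck equation for $(b,\sigma,\Phi)$} if, for some $\lambda\in(p,N+1]$ and all $\phi\in C_b^\lambda$,
\begin{equation}\label{eq:linear}
\mu^\natural_{st}(\phi):=\mu_t(\phi)-\mu_s(\phi\circ\Phi_{st})-\int_s^t\mu_r(L_r\phi)\,dr\quad\text{satisfies}\quad|\mu^\natural_{st}(\phi)|\lesssim h^{\lambda\alpha}|\phi|_\lambda .
\end{equation}
\end{definition}

\begin{definition}\label{def:RSDE}
Let $W$ be a $d'$-dimensional Brownian motion on a filtered probability space. For a continuous adapted process $X$ set
\[
R_{st}=X_t-\Phi_{st}(X_s),\qquad S_{st}=\int_s^tb_r(X_r)\,dr+\int_s^t\sigma_r(X_r)\,dW_r,\qquad J=R-S.
\]
We say that $X$ solves the \emph{rough SDE for $(b,\sigma,\Phi)$} if $J$ is negligible. A \emph{weak solution} is a solution on some filtered probability space.
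\end{definition}

In the setting of Example \ref{ex:controlled}, this is the Davie-type expansion used in \cite{FHL}, with power rates.

\begin{lemma}\label{lem:interpolation}
If \eqref{eq:linear} holds, then it holds with any $\ell\in(p,\lambda)$ in place of $\lambda$. Moreover,
\[
|\mu_t(\phi)-\mu_s(\phi\circ\Phi_{st})|\lesssim h^{\ell\alpha}|\phi|_\ell,\qquad 0<\ell\le p .
\]
Both statements are true for any family of Borel maps $\Phi_{st}$.
\end{lemma}

\begin{proof}
Let $|\phi|_\ell\le1$ and $\eps=h^\alpha$, so that $h=\eps^p\le\eps^2$. By \eqref{eq:mollify}, $|\mu^\natural_{st}(\phi^\eps)|\lesssim\eps^\ell$. If $\ell>p$, then $|\mu^\natural_{st}(\phi-\phi^\eps)|\lesssim\eps^\ell+h\eps^{\ell-2}\lesssim\eps^\ell$. If $\ell\le p$, use instead $|\phi-\phi^\eps|_\infty\lesssim\eps^\ell$ and $h|L_r\phi^\eps|_\infty\lesssim\eps^{p-(2-\ell)_+}\le\eps^\ell$.
\end{proof}

\subsection{Reduction to an It\^o equation}

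We need a conditional It\^o formula over one short interval.

\begin{lemma}\label{lem:Ito}
Let $P$ be $\cF_s$-measurable. Let $S=\int_s^t\bar b_r\,dr+\int_s^t\bar\sigma_r\,dW_r$ with $\bar b,\bar\sigma$ bounded and progressive, and let $R=S+J$ with $\|J\|_{3|s}\lesssim h^{1/2+\kappa}$. If $\lambda>2$ and $|\nabla\phi|_{\lambda-1}\lesssim1$, then
\begin{align*}
E_s[\phi(P+R)]-\phi(P)={}&\nabla\phi(P)E_sJ+E_s\int_s^t\Big(\bar b_r\cdot\nabla\phi(P)+\tfrac12\Tr\big(\bar\sigma_r\bar\sigma_r^T\nabla^2\phi(P)\big)\Big)dr\\
&+O\big(h^{1+\kappa}+h^{(\lambda\wedge3)/2}\big).
\end{align*}
\end{lemma}

\begin{proof}
Expand $\phi$ to second order at $P$, with remainder $O(|R|^{\lambda\wedge3})$. Then use $\|R\|_{3|s}\lesssim h^{1/2}$, $E_s[RR^T-SS^T]=O(h^{1+\kappa})$ and $E_s[SS^T]=E_s\int_s^t\bar\sigma_r\bar\sigma_r^Tdr+O(h^{3/2})$.
\end{proof}

Let $G$ and $c$ be given by Theorem \ref{thm:conjugation} for some $\lambda\in(p,\gamma)$. Define the bounded Borel coefficients
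\begin{equation}\label{eq:new coefficients}
\tilde b_t=(L_tG_t+c_t)\circ G_t^{-1},\qquad \tilde\sigma_t=(\nabla G_t\,\sigma_t)\circ G_t^{-1}.
\end{equation}

\begin{proposition}\label{prop:equivalence}
A continuous adapted process $X$ solves the rough SDE for $(b,\sigma,\Phi)$ if and only if $Y_t=G_t(X_t)$ solves the It\^o equation
\begin{equation}\label{eq:Y}
dY_t=\tilde b_t(Y_t)\,dt+\tilde\sigma_t(Y_t)\,dW_t .
\end{equation}
If $Y$ solves \eqref{eq:Y}, the constants in \eqref{eq:negligible} depend only on those of Theorem \ref{thm:conjugation} and the bounds on $b,\sigma$.
\end{proposition}

\begin{proof}
In this proof $O(h^a)$ denotes a variable whose norm $\|\cdot\|_{q|s}$ is at most $C_qh^a$ for every $q$. Set $P=\Phi_{st}(X_s)$ and
\[
\tilde J_{st}=Y_t-Y_s-\int_s^t\tilde b_r(Y_r)\,dr-\int_s^t\tilde\sigma_r(Y_r)\,dW_r .
\]
Assume that one of the two equations holds. By \eqref{eq:conjugation},
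\begin{equation}\label{eq:GPR}
G_t(P+R_{st})-G_t(P)=Y_t-Y_s-\int_s^tc_r(X_s)\,dr+O(h^{1+\kappa}).
\end{equation}
In both cases $R_{st}=O(h^{1/2})$; under \eqref{eq:Y} this follows from \eqref{eq:GPR}, as $G_t^{-1}$ is $2$-Lipschitz. Hence $X_r-X_s$ and $X_r-P$ are $O(h^\alpha)$ for $r\in[s,t]$. By \eqref{eq:G bounds},
\[
c_r(X_r)-c_r(X_s)=O(h^\kappa),\qquad \nabla^jG_r(X_r)-\nabla^jG_t(P)=O(h^\kappa),\quad j=1,2 .
\]
So \eqref{eq:GPR} becomes
\[
G_t(P+R_{st})-G_t(P)=\tilde J_{st}+\int_s^tL_rG_r(X_r)\,dr+\int_s^t(\nabla G_r\,\sigma_r)(X_r)\,dW_r+O(h^{1+\kappa}).
\]
The left hand side is $\nabla G_t(P)R_{st}+O(h)$, and the right hand side is $\tilde J_{st}+\nabla G_t(P)S_{st}+O(h^{1/2+\kappa})$. Thus
\[
\nabla G_t(P)J_{st}=\tilde J_{st}+O(h^{1/2+\kappa}).
\]
The matrix $\nabla G_t(P)$ and its inverse are bounded, so in both cases $J_{st}=O(h^{1/2+\kappa})$. We may now apply Lemma \ref{lem:Ito} to the components of $G_t$, which gives
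\[
\nabla G_t(P)E_sJ_{st}=E_s\tilde J_{st}+O(h^{1+\kappa}).
\]
Therefore $J$ is negligible if and only if $\tilde J$ is. Since $\delta\tilde J=0$, the latter means $\tilde J=0$ by Lemma \ref{lem:sewing}.
\end{proof}

\subsection{The superposition principle}

\begin{theorem}\label{thm:superposition}
A path $\mu$ solves the Fokker-Planck equation for $(b,\sigma,\Phi)$ if and only if the rough SDE for $(b,\sigma,\Phi)$ has a weak solution with $\cL(X_t)=\mu_t$ for every $t$.
\end{theorem}

\begin{proof}
Let $X$ be a weak solution. Choose $\lambda\in(p,N+1)$ with $\lambda\alpha\le1+\kappa$, where $\kappa$ is as in \eqref{eq:negligible}, and let $|\phi|_\lambda\le1$. Apply Lemma \ref{lem:Ito} with $P=\Phi_{st}(X_s)$, replace $P$ by $X_r$ in the integral, and take expectations. This gives
\[
|\mu^\natural_{st}(\phi)|\lesssim h^{1+\kappa}+h^{(\lambda\wedge3)/2}+h^{1+\alpha((\lambda-2)\wedge1)}.
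\]
All three exponents are at least $\lambda\alpha$, because $2\alpha\le1$ and $\lambda\alpha\le1+\alpha$. So \eqref{eq:linear} holds.

Conversely, let $\mu$ be a solution. By Lemma \ref{lem:interpolation} we may assume that \eqref{eq:linear} holds with $\lambda<\gamma$, and we take $G,c$ for this $\lambda$. Let $\nu_t$ be the image of $\mu_t$ under $G_t$; this path is weakly continuous. For $\psi\in C_c^\infty$ the functions $\psi\circ G_t$ are bounded in $C_b^\lambda$, so
\[
\nu_t(\psi)-\nu_s(\psi)=\mu_s\big(\psi\circ G_t\circ\Phi_{st}-\psi\circ G_s\big)+\int_s^t\mu_r\big(L_r(\psi\circ G_t)\big)dr+O(h^{\lambda\alpha}).
\]
By \eqref{eq:G bounds}, we may replace $G_t$ by $G_r$ in the integral at a cost $O(h^{1+\kappa})$. By \eqref{eq:G bounds} and \eqref{eq:conjugation}, the first term equals $\int_s^t\mu_s(g_r)dr+O(h^{1+\kappa})$, where $g_r=\nabla\psi(G_r)\cdot c_r$. Since $|g_r|_\kappa\lesssim1$ and $|\Phi_{sr}-\id|_\infty\lesssim h^\alpha$, Lemma \ref{lem:interpolation} gives $|\mu_r(g_r)-\mu_s(g_r)|\lesssim h^{\kappa\alpha}$. Finally, if $\tilde L$ is the generator with coefficients \eqref{eq:new coefficients}, the chain rule gives
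\[
L_r(\psi\circ G_r)+g_r=(\tilde L_r\psi)\circ G_r .
\]
Altogether, with a smaller $\kappa$,
\[
\nu_t(\psi)-\nu_s(\psi)-\int_s^t\nu_r(\tilde L_r\psi)\,dr=O(h^{1+\kappa}).
\]
The left hand side is additive in the interval, so it vanishes. Theorem \ref{thm:classical} provides a weak solution $Y$ of \eqref{eq:Y} with marginals $\nu_t$. The process $X_t=G_t^{-1}(Y_t)$ has marginals $\mu_t$, and it solves the rough SDE by Proposition \ref{prop:equivalence}.
\end{proof}

Classical results on nondegenerate equations now transfer to the rough setting.

\begin{corollary}\label{cor:elliptic}
Suppose that $\sigma\sigma^T$ is uniformly elliptic and uniformly continuous in $x$, uniformly in $t$. Then for every initial law the rough SDE has a weak solution, unique in law, and the Fokker-Planck equation has exactly one solution. If moreover $d'=d$ and $\sigma$ is Lipschitz in $x$, uniformly in $t$, then the rough SDE has a pathwise unique strong solution.
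\end{corollary}

\begin{proof}
By \eqref{eq:G bounds}, $\tilde\sigma$ inherits each assumption made on $\sigma$, and $\tilde b$ is bounded. So \eqref{eq:Y} is weakly well posed by \cite[Theorem 7.2.1]{SV}, and in the second case strongly well posed by \cite{Veretennikov}. Apply Proposition \ref{prop:equivalence} and Theorem \ref{thm:superposition}.
\end{proof}

\section{The McKean-Vlasov equation}\label{sec:MV}

The first of the following assumptions is in force from now on.

\begin{assumption}\label{asm:weak}
The functions $b,\sigma$ on $[0,1]\times\R^d\times\cP_*$ are bounded and Borel, and $\beta\in\cC^{\gamma-1}$ for some $\gamma\in(p,N+1)$.
\end{assumption}

\begin{assumption}\label{asm:strong}
The functions $b,\sigma$ are bounded and Borel, $\beta\in\cC^p$, and for some $q<\infty$
\[
|b_t(x,\mu)-b_t(y,\nu)|+|\sigma_t(x,\mu)-\sigma_t(y,\nu)|\lesssim|x-y|+\cW_q(\mu,\nu).
\]
\end{assumption}

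The second assumption implies the first. We always take $q$ so large that Proposition \ref{prop:Euler} applies, and $\Phi$ denotes the expansion \eqref{eq:Euler}.

\begin{definition}
A continuous adapted process $X$ with marginals in $\cP_*$ solves \eqref{eq:MV} if $J=R-S$ is negligible, where
\[
R_{st}=X_t-\Phi_{st}[X_s],\qquad S_{st}=\int_s^tb_r[X_r]\,dr+\int_s^t\sigma_r[X_r]\,dW_r .
\]
\end{definition}

Since $\delta S=0$, the definitions give, with $P=\Phi_{su}[X_s]$,
\begin{equation}\label{eq:delta J}
\delta J_{sut}=\Delta_{sut}[X_s]+\sum_{k=1}^N\big(\varphi^k_{ut}[P+R_{su}]-\varphi^k_{ut}[P]\big).
\end{equation}
The next lemma estimates the terms of this sum.

\begin{lemma}\label{lem:Taylor}
Let $g\in\cC^\ell_q$ have norm at most one. Let $P,\bar P$ be $\cF_s$-measurable with laws in $\cP_*$, and let $R$ and $\bar R$ both satisfy
\begin{equation}\label{eq:R bounds}
\|R\|_{q|s}\le Kh^{1/2},\qquad |E_sR|\le Kh .
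\end{equation}
Then the following hold, with constants depending on $K$.
\begin{enumerate}[label=(\roman*)]
\item $\|g[P+R]-g[P]\|_{q|s}\lesssim h^{(\ell\wedge1)/2}$, and
\[
|E_s(g[P+R]-g[P])|+\sup_x|g(x,P+R)-g(x,P)|\lesssim h^{(\ell\wedge2)/2}.
\]
\item If $\ell\geq1$, then $\Gamma=g[P+R]-g[P]-g[\bar P+\bar R]+g[\bar P]$ satisfies
\begin{align*}
\|\Gamma\|_q&\lesssim\|R-\bar R\|_q+h^{((\ell-1)\wedge1)/2}\|P-\bar P\|_q,\\
\|E_s\Gamma\|_q&\lesssim\|E_s(R-\bar R)\|_q+h^{((\ell-1)\wedge1)/2}\|R-\bar R\|_q+h^{((\ell-1)\wedge2)/2}\|P-\bar P\|_q .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\le1$ the claims follow from the H\"older or Lipschitz continuity of $g$. Let $\ell>1$. For fixed $\omega$ write $\pp=(P(\omega),P)$ and $\rr=(R(\omega),R)$, so that $g[P]=g(\pp)$ and $|\rr|=|R(\omega)|+\|R\|_q$. Define $\bar\pp,\bar\rr$ likewise. By Lemma \ref{lem:lift}(ii),
\begin{equation}\label{eq:centering}
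E_s[Dg(\pp)\rr]=Dg(\pp)\big((E_sR)(\omega),E_sR\big),
\end{equation}
and the same holds with $\bar\pp$ or $\bar\rr$. Part (i) follows from this, the Lipschitz continuity of $g$, and the expansion $g(\pp+\rr)-g(\pp)=Dg(\pp)\rr+O(|\rr|^{\ell\wedge2})$. For the supremum, expand at $(x,P)$ in the direction $(0,R)$.

For (ii) write $\Gamma=\Gamma_1+\Gamma_2$ where, with $\pp_\tau=\bar\pp+\tau(\pp-\bar\pp)$,
\begin{align*}
\Gamma_1&=g(\pp+\rr)-g(\pp+\bar\rr)=Dg(\pp)(\rr-\bar\rr)+O\big((|\rr|+|\bar\rr|)^{(\ell-1)\wedge1}|\rr-\bar\rr|\big),\\
\Gamma_2&=\int_0^1\big(Dg(\pp_\tau+\bar\rr)-Dg(\pp_\tau)\big)(\pp-\bar\pp)\,d\tau=O\big(|\bar\rr|^{(\ell-1)\wedge1}|\pp-\bar\pp|\big).
\end{align*}
We also have $|\Gamma_1|\lesssim|\rr-\bar\rr|$. As $|\pp-\bar\pp|$ is $\cF_s$-measurable, the first estimate follows. For $\ell\le2$ so does the second, by \eqref{eq:centering} and the conditional Cauchy-Schwarz inequality. For $\ell>2$ we expand once more:
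\[
\Gamma_2=\big(Dg(\pp)-Dg(\bar\pp)\big)\bar\rr+O\big(|\bar\rr|^{(\ell-1)\wedge2}|\pp-\bar\pp|\big).
\]
By \eqref{eq:centering}, the conditional expectation of the first term is $O(h|\pp-\bar\pp|)$.
\end{proof}

\subsection{A priori estimates}

Let $X_0$ be $\cF_0$-measurable with law in $\cP_*$, and write $r_n=2^{-n}\lfloor2^nr\rfloor$. Define $X^n$ on $\DD_n$ by $X^n_0=X_0$ and by requiring that $J^n_{st}=R^n_{st}-S^n_{st}$ vanish for consecutive points $s,t$, where
\[
R^n_{st}=X^n_t-\Phi_{st}[X^n_s],\qquad S^n_{st}=\int_s^tb_r[X^n_{r_n}]\,dr+\int_s^t\sigma_r[X^n_{r_n}]\,dW_r .
\]

\begin{proposition}\label{prop:a priori}
The bounds \eqref{eq:negligible} hold for $J^n$ on $\DD_n$ with $\kappa=\gamma\alpha-1$, uniformly in $n$ and $X_0$.
\end{proposition}

\begin{proof}
Fix a large $q$, and choose $K$ so that $S^n_{st}$ satisfies \eqref{eq:R bounds} with $K/2$. We show by induction on the number of steps in $[s,t]$ that $R^n_{st}$ satisfies \eqref{eq:R bounds} whenever $h\le h_0$, with $h_0$ to be chosen. This is clear for one step.

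For any three distinct grid points in $[s,t]$, the increment $R^n$ appearing in \eqref{eq:delta J} is covered by the induction hypothesis. We apply Proposition \ref{prop:Euler}(i) and Lemma \ref{lem:Taylor}(i) with $\ell=\gamma-k$. Since $k\alpha+(\gamma-k)/2\geq\gamma\alpha$ and $\kappa<\alpha$, the hypotheses of Lemma \ref{lem:sewing} hold on $[s,t]$ for the conditional norms, with
\[
A(h)=C_Kh^{1/2+\kappa},\qquad B(h)=C_Kh^{1+\kappa}.
\]
Hence $\|J^n_{st}\|_{q|s}\le C'_Kh^{1/2+\kappa}$ and $|E_sJ^n_{st}|\le C'_Kh^{1+\kappa}$. The induction closes if $C'_Kh_0^\kappa\le K/2$.

An interval with $h>h_0$ is a union of boundedly many grid intervals, each a single step or of length at most $h_0$. So $\|X^n_t-X^n_s\|_{q|s}\lesssim1$, and the bounds extend to such intervals.
\end{proof}

\subsection{Stability at the critical exponent}

\begin{proposition}\label{prop:stability}
Let Assumption \ref{asm:strong} hold. Let $X,\bar X$ solve \eqref{eq:MV} on the same filtered space with the same Brownian motion, and suppose $\|X_0-\bar X_0\|_q\le1$. Then
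\[
\sup_t\|X_t-\bar X_t\|_q\le C\|X_0-\bar X_0\|_q^\vartheta,
\]
where $C$ and $\vartheta>0$ depend only on $q$, the coefficients, $\bZ$, and the constants in \eqref{eq:negligible} for the two solutions. In particular, pathwise uniqueness holds.
\end{proposition}

\begin{proof}
Let $\varrho_t=\|X_t-\bar X_t\|_q$, and note that $|\varrho_t-\varrho_s|\lesssim h^\alpha$. A hat denotes the difference between the quantities for $X$ and for $\bar X$.

\textbf{Step 1.} Let $n\geq0$, $\varrho=2^{-n}$ and $\Lambda=n+1$. We claim that there is $\eta\in(0,1)$, independent of $n$, such that
\begin{equation}\label{eq:doubling}
\sup_{r\in[t_0,t_1]}\varrho_r\le\varrho\quad\text{and}\quad\Lambda(t_1-t_0)\le\eta\qquad\Longrightarrow\qquad\varrho_{t_1}<\varrho_{t_0}+\varrho/2 .
\end{equation}
Let $M$ be the smallest constant such that, for all $[s,t]\subset[t_0,t_1]$,
\[
\|\hat R_{st}\|_q\le M(\Lambda h)^{1/2},\qquad\|E_s\hat R_{st}\|_q\le M\Lambda h .
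\]
It is finite, because both solutions satisfy \eqref{eq:R bounds}. In \eqref{eq:delta J} we have $\|\hat P\|_q\lesssim\varrho$. Proposition \ref{prop:Euler}(ii) and Lemma \ref{lem:Taylor}(ii) with $\ell=p+1-k$ give
\begin{align*}
\|\delta\hat J_{sut}\|_q&\lesssim\varrho h+\sum_{k=1}^Nh^{k\alpha}\Big(M(\Lambda h)^{1/2}+\varrho h^{((p-k)\wedge1)/2}\Big),\\
\|E_s\delta\hat J_{sut}\|_q&\lesssim\varrho h+\sum_{k=1}^Nh^{k\alpha}\Big(M\Lambda h+M(\Lambda h)^{1/2}h^{((p-k)\wedge1)/2}+\varrho h^{((p-k)\wedge2)/2}\Big).
\end{align*}
Note that $k\alpha+(p-k)/2\geq1\geq\frac12+\alpha$. Moreover $\|E_s\delta\hat J_{sut}\|_q\lesssim h^{1+\kappa}$, since $\hat J$ is negligible. So Lemma \ref{lem:sewing} applies with
\[
A(h)=C(M\Lambda^{1/2}+\varrho)h^{1/2+\alpha},\qquad B(h)=Ch\min(\varrho,h^\kappa)+CM\Lambda h^{1+\alpha}.
\]
We have $\sum_{j\geq0}\min(2^{-n},2^{-j\kappa})\lesssim\Lambda\varrho$ and $\Lambda h\le1$. Therefore
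\[
\|E_s\hat J_{st}\|_q\lesssim(\varrho+Mh^\alpha)\Lambda h,\qquad\|\hat J_{st}\|_q\lesssim(\varrho+Mh^\alpha)(\Lambda h)^{1/2}.
\]
The Lipschitz condition on $b,\sigma$ gives $\|\hat S_{st}\|_q\lesssim\varrho h^{1/2}$ and $\|E_s\hat S_{st}\|_q\lesssim\varrho h$. Hence $M\le C(\varrho+M\eta^\alpha)$, and $M\le2C\varrho$ if $\eta$ is small. Finally,
\[
\varrho_{t_1}\le\varrho_{t_0}+\sum_k\big\|\varphi^k_{t_0t_1}[X_{t_0}]-\varphi^k_{t_0t_1}[\bar X_{t_0}]\big\|_q+\|\hat R_{t_0t_1}\|_q\le\varrho_{t_0}+C'\varrho\,\eta^\alpha,
\]
which gives \eqref{eq:doubling} for small $\eta$.

\textbf{Step 2.} Suppose that $\varrho_0\le2^{-l}$ and $\sup_t\varrho_t\geq2^{-n}$ for integers $l>n\geq0$. For $n\le j\le l$ let $\tau_j$ be the first time at which $\varrho_t=2^{-j}$. By \eqref{eq:doubling}, $\tau_j-\tau_{j+1}>\eta/(j+1)$ for $j<l$, so
\[
1\geq\eta\sum_{j=n}^{l-1}\frac1{j+1}\geq\eta\log\frac{l+1}{n+1}.
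\]
Thus $n+1\geq\vartheta(l+1)$ with $\vartheta=e^{-1/\eta}$, an inequality which is trivial for $l\le n$. If $\varrho_0=0$, then $l$ is arbitrary, so no such $n$ exists and $\varrho_t=0$ for all $t$. Otherwise, taking $l$ maximal and $n$ minimal gives $1\wedge\sup_t\varrho_t\le4\varrho_0^\vartheta$. Since $\sup_t\varrho_t\lesssim1$, the proof is complete.
\end{proof}

\section{Nonlocal rough PDEs}\label{sec:nonlocal}

For a path $\mu$ in $\cP_*$ we define the frozen coefficients
\[
b^\mu_t=b_t(\cdot,\mu_t),\qquad\sigma^\mu_t=\sigma_t(\cdot,\mu_t),\qquad\Phi^\mu_{st}=\Phi_{st}(\cdot,\mu_s).
\]
We write $L_t(\nu)$ for the generator with coefficients $b_t(\cdot,\nu)$ and $\sigma_t(\cdot,\nu)$.

\begin{definition}\label{def:nonlocal}
A weakly continuous path $\mu:[0,1]\to\cP_*$ is a solution of \eqref{eq:FP} if
\begin{enumerate}[label=(\roman*)]
\item $\Phi^\mu$ is an almost flow;
\item for some $\lambda\in(p,N+1]$ and all $\phi\in C_b^\lambda$,
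\[
\Big|\mu_t(\phi)-\mu_s(\phi)-\int_s^t\mu_r\big(L_r(\mu_r)\phi\big)dr-\sum_{1\le|w|\le N}\mu_s\big(V_w\phi(\cdot,\mu_s)\big)Z^w_{st}\Big|\lesssim h^{\lambda\alpha}|\phi|_\lambda .
\]
\end{enumerate}
\end{definition}

The map $\phi\mapsto V_w\phi(\cdot,\mu_s)$ is a differential operator of order at most $|w|$ with bounded coefficients. So $\lambda$ can be lowered in (ii) by the proof of Lemma \ref{lem:interpolation}. By Proposition \ref{prop:Euler}(iii), condition (ii) is therefore equivalent to \eqref{eq:linear} for $(b^\mu,\sigma^\mu,\Phi^\mu)$.

Condition (i) makes the frozen equation meaningful. It replaces the requirement in \cite[Definition 7.1]{CN} that $\mu$ be controlled by $Z$. For $N=2$ it holds whenever $\beta(\cdot,\mu_t)$ is a controlled vector field as in Example \ref{ex:controlled}, with the Gubinelli derivative given by the chain rule in $\mu$. To check it in general we use the identity
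\begin{equation}\label{eq:frozen defect}
\Phi^\mu_{ut}\circ\Phi^\mu_{su}-\Phi^\mu_{st}=\Delta_{sut}(\cdot,\mu_s)+\sum_{k=1}^N\big(\varphi^k_{ut}(\cdot,\mu_u)-\varphi^k_{ut}(\cdot,\nu)\big)\circ\Phi^\mu_{su},
\end{equation}
where $\nu$ is the image of $\mu_s$ under $\Phi^\mu_{su}$.

\begin{lemma}\label{lem:automatic}
If $\beta$ is of the form \eqref{eq:kernel} with a kernel in $C_b^{\gamma-1}$, then condition (ii) of Definition \ref{def:nonlocal} implies condition (i).
\end{lemma}

\begin{proof}
By the product rule, $f_w$ is of the form \eqref{eq:kernel} with a kernel in $C_b^{\gamma-|w|}$ for $1\le|w|\le N$. Since $\gamma-|w|\le p$, Lemma \ref{lem:interpolation} applied to one variable at a time gives $|f_w(\cdot,\mu_u)-f_w(\cdot,\nu)|_\infty\lesssim h^{(\gamma-|w|)\alpha}$. So \eqref{eq:frozen defect} is $O(h^{\gamma\alpha})$.
\end{proof}

\begin{remark}
In \cite{CN}, $p<3$ and $\beta$ is of the form \eqref{eq:kernel} with $r=1$. By Sobolev embedding the kernel is in $C_b^3$, and Assumption \ref{asm:strong} holds. Expanding the rough integrals in the driver of \cite[Definition 7.1]{CN} gives our condition (ii) with $\lambda=3$. So the results below contain the main theorem of that paper.
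\end{remark}

\subsection{Superposition and existence}

\begin{theorem}\label{thm:nonlinear superposition}
Under Assumption \ref{asm:weak}, a path $\mu$ solves \eqref{eq:FP} if and only if \eqref{eq:MV} has a weak solution with $\cL(X_t)=\mu_t$ for every $t$.
\end{theorem}

\begin{proof}
If $\mu$ solves \eqref{eq:FP}, Theorem \ref{thm:superposition} gives a weak solution of the rough SDE for $(b^\mu,\sigma^\mu,\Phi^\mu)$ with marginals $\mu_t$. This is a weak solution of \eqref{eq:MV}.

Conversely, let $X$ solve \eqref{eq:MV}. With $P=\Phi_{su}[X_s]$, we have $\nu=\cL(P)$ and $\mu_u=\cL(P+R_{su})$ in \eqref{eq:frozen defect}. By Lemma \ref{lem:Taylor}(i), the $k$-th term of the sum is of order $h^{k\alpha+((\gamma-k)\wedge2)/2}\le h^{\gamma\alpha}$. So $\Phi^\mu$ is a $\gamma$-almost flow, and Theorem \ref{thm:superposition} gives condition (ii).
\end{proof}

\begin{theorem}\label{thm:existence}
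Let Assumption \ref{asm:weak} hold. Suppose that for some $q$ and every $t$ the maps $b_t,\sigma_t$ are continuous on $\R^d\times(\cP_*,\cW_q)$. Then \eqref{eq:FP} has a solution for every $\mu_0\in\cP_*$, with constants and exponents in Definition \ref{def:nonlocal} which do not depend on $\mu_0$.
\end{theorem}

\begin{proof}
Let $X^n$ be the scheme of Proposition \ref{prop:a priori} with $\cL(X_0)=\mu_0$, interpolated linearly. Set $\xi^n=X^n-X_0$ and $\mu^n_t=\cL(X^n_t)$. For all $q$ we have $\|\xi^n_t-\xi^n_s\|_{q|0}\le C_qh^\alpha$. By Kolmogorov's criterion, along a subsequence $(X_0,\xi^n)$ converges in law in $\R^d\times C([0,1];\R^d)$ to a pair $(X_0,\xi)$. Put $\mu_t=\cL(X_0+\xi_t)$. This path is weakly continuous, and it lies in $\cP_*$ because $\xi_t$ has all moments.

We claim that $\cW_q(\mu^n_t,\mu_t)\to0$ for all $t$ and $q$. Partition $\R^d$ into unit cubes $Q$ with $\mu_0$-null boundaries. If $\mu_0(Q)>0$, the conditional law of $X^n_t$ given $X_0\in Q$ converges weakly and has bounded moments of all orders, so it converges in $\cW_q$. Its distance to the limit is bounded uniformly in $n$ and $Q$, by the conditional bound on $\xi^n_t$. The claim follows from the convexity of $\cW_q^q$ and dominated convergence. Consequently $\cW_q(\mu^n_{t_n},\mu_t)\to0$ as well.

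The derivation of conditions (i) and (ii) from a process, in Theorems \ref{thm:nonlinear superposition} and \ref{thm:superposition}, uses only the bounds \eqref{eq:negligible}. By Proposition \ref{prop:a priori} it applies to $X^n$ on $\DD_n$, with $X^n_{r_n}$ in place of $X_r$. So there is $\lambda>p$ such that, uniformly in $n$ and $\mu_0$, for $s\le u\le t$ in $\DD_n$,
\begin{gather*}
|\Phi^{\mu^n}_{ut}\circ\Phi^{\mu^n}_{su}-\Phi^{\mu^n}_{st}|_\infty\lesssim h^{\gamma\alpha},\\
\Big|\mu^n_t(\phi)-\mu^n_s(\phi\circ\Phi^{\mu^n}_{st})-\int_s^t\mu^n_{r_n}\big(L_r(\mu^n_{r_n})\phi\big)dr\Big|\lesssim h^{\lambda\alpha}|\phi|_\lambda .
\end{gather*}
For arbitrary $s\le u\le t$, apply this to $s_n,u_n,t_n$ and let $n\to\infty$. The $f_w$ are uniformly continuous, so $\Phi^{\mu^n}_{s_nt_n}\to\Phi^\mu_{st}$ uniformly. For each $r$, the uniformly bounded functions $L_r(\mu^n_{r_n})\phi$ converge locally uniformly to the continuous function $L_r(\mu_r)\phi$, so the integral converges by dominated convergence. Both estimates pass to the limit, and $\mu$ is a solution.
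\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:uniqueness}
Under Assumption \ref{asm:strong}, equation \eqref{eq:FP} has exactly one solution for every $\mu_0\in\cP_*$. Equation \eqref{eq:MV} with initial law $\mu_0$ has a pathwise unique strong solution $X$, and $\mu_t=\cL(X_t)$. For every large $q$ there are $C,\vartheta>0$ such that any two solutions of \eqref{eq:FP} with $\cW_q(\mu_0,\bar\mu_0)\le1$ satisfy
\begin{equation}\label{eq:stability}
\sup_t\cW_q(\mu_t,\bar\mu_t)\le C\,\cW_q(\mu_0,\bar\mu_0)^\vartheta .
\end{equation}
\end{theorem}

\begin{proof}
Existence is given by Theorem \ref{thm:existence}. Let $\mu,\bar\mu$ be two solutions. The proof of Theorem \ref{thm:superposition}, applied to the two frozen equations, gives maps $G,\bar G$ and weak solutions $Y,\bar Y$ of two It\^o equations, such that $G_t^{-1}(Y_t)$ and $\bar G_t^{-1}(\bar Y_t)$ have laws $\mu_t$ and $\bar\mu_t$. Recall that $G_0=\bar G_0=\id$.

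We couple them by the Yamada-Watanabe construction \cite[Section 5.3.D]{KS}. Let $Q(y,w;\cdot)$ be the conditional law of $Y$ given its initial value $y$ and its driving Brownian path $w$, and define $\bar Q$ likewise. Let $\pi$ be an optimal coupling of $\mu_0$ and $\bar\mu_0$, let $\mathbb W$ be Wiener measure, and consider the probability measure
\[
\pi(dy,d\bar y)\,\mathbb W(dw)\,Q(y,w;dY)\,\bar Q(\bar y,w;d\bar Y).
\]
On events up to time $t$, the kernels depend on $w$ only through $w|_{[0,t]}$. Hence $w$ is a Brownian motion for the joint filtration, and $Y,\bar Y$ solve their equations driven by $w$. By Proposition \ref{prop:equivalence}, both $X_t=G_t^{-1}(Y_t)$ and $\bar X_t=\bar G_t^{-1}(\bar Y_t)$ solve \eqref{eq:MV}. Proposition \ref{prop:stability} gives \eqref{eq:stability}, with constants which may depend on the two solutions. This proves uniqueness.

It follows that $\mu$ and $\bar\mu$ are the solutions of Theorem \ref{thm:existence}. So the constants in Theorem \ref{thm:conjugation}, in Proposition \ref{prop:equivalence} and hence in \eqref{eq:stability} do not depend on the initial laws.

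Finally, take $\bar\mu=\mu$, $\bar G=G$ and $\bar Q=Q$. Then $X$ and $\bar X$ are equal, and conditionally independent given $(X_0,w)$. So $X$ is an adapted function of $(X_0,w)$, that is, a strong solution. It is pathwise unique by Proposition \ref{prop:stability}.
\end{proof}

\subsection{Optimality of the exponent}

Davie \cite{Davie} gave examples of non-uniqueness for rough differential equations with $p<3$. In the variant below the vector fields commute near the trajectory. This makes the higher levels of $\bZ$ irrelevant, so that one construction covers every $p$.

\begin{theorem}\label{thm:sharp}
Let $\alpha\in(0,\frac12]$ and $0<\ell<1/\alpha$. There exist a weakly geometric $\alpha$-H\"older rough path over $\R^2$ and vector fields $\beta_1,\beta_2\in C_b^\ell(\R^3;\R^3)$, independent of $\mu$, such that \eqref{eq:FP} with $b=\sigma=0$ and $\mu_0=\delta_0$ has two different solutions.
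\end{theorem}

\begin{proof}
Increasing $\ell$, we may assume that $\ell\in(p-1,p)$ is not an integer. Fix a non-integer $p'\in(\ell,p)$, and set $a=1/(p'-\ell)>1$.

\textbf{Step 1: the driver.} Let $Z_0=0$ and
\[
Z_t=t^a(\cos\theta_t,\sin\theta_t),\qquad\theta_t=-t^{-a\ell}/\ell .
\]
Since $a\ell+1=ap'$, we have $|\dot Z_t|\lesssim t^{a(1-p')}$. For $s\geq t/2$ this gives
\[
|Z_t-Z_s|\lesssim\min\big(t^a,ht^{a(1-p')}\big)\le h^{1/p'},
\]
and for $s<t/2$ we have $|Z_t-Z_s|\lesssim h^a$. So $Z$ is $1/p'$-H\"older. As $p'$ is not an integer, $Z$ has a weakly geometric $1/p'$-H\"older lift \cite{LV}. Extending it to level $N$ if necessary \cite[Theorem 9.5]{FV}, we obtain an $\alpha$-H\"older rough path $\bZ$.

\textbf{Step 2: the vector fields.} Write $x=(z,y)\in\R^2\times\R$. Take $\chi\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac12,2]$, and define
\[
g(z,y)=y^{\ell+1}\chi(|z|/y)\,\frac{(-z_2,z_1)}{|z|^2}\quad\text{for }y>0,\ z\neq0,\qquad g=0\quad\text{otherwise}.
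\]
This function is smooth away from the origin and homogeneous of degree $\ell$. After multiplication by a cutoff equal to $1$ on $\{|x|\le3\}$ it belongs to $C_b^\ell$. Let $\beta_i=(e_i,g_i)$, where $e_1,e_2$ is the standard basis of $\R^2$. Assumption \ref{asm:weak} holds, since $\ell>p-1$.

The $z$-component of $\Phi_{st}(z,y)$ is $z+Z_t-Z_s$. For $1\le|w|\le N$ and $|x|<3$, the $y$-component $f^y_w$ of $f_w$ is homogeneous of degree $\ell+1-|w|>0$ and vanishes on $\{y=0\}$. So $\bar x_t=(Z_t,0)$ satisfies $\bar x_t=\Phi_{st}(\bar x_s)$.

\textbf{Step 3: a second solution.} Let $y_t=t^a$ and $x_t=(Z_t,y_t)$. With $\eps=h^\alpha$, we claim that
\begin{equation}\label{eq:second solution}
|x_t-\Phi_{st}(x_s)|\lesssim\eps^{(\ell\wedge N)+1}.
\end{equation}
Put $r=y_s=|Z_s|$, and let $\eta>0$ be a small constant.

Suppose first that $\eps>\eta r$. Then $f^y_w(x_s)Z^w_{st}=O(\eps^{\ell+1})$ for $1\le|w|\le N$. Also $y_t=|Z_t|\lesssim\eps$, so
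\[
0\le y_t-y_s\le ah\,y_t^{1-1/a}\lesssim\eps^{p+1-p'+\ell}\le\eps^{\ell+1}.
\]
This gives \eqref{eq:second solution}.

Suppose now that $0<\eps\le\eta r$. On $[s,t]$ the path $Z$ stays in the ball $B$ with centre $Z_s$ and radius $C\eta r$. Choose on $B$ the branch of the argument with $\arg Z_s=\theta_s$, and set
\[
U(z)=(-\ell\arg z)^{-1/\ell}=r\big(1-\ell r^\ell(\arg z-\theta_s)\big)^{-1/\ell}.
\]
Then $y_s=U(Z_s)$ and $y_t=U(Z_t)$. For small $\eta$ we have, on $B$,
\[
\chi(|z|/U(z))=1,\qquad\partial_iU(z)=g_i(z,U(z)),\qquad|\nabla^{N+1}U|\lesssim r^{\ell-N}.
\]
By induction, $f^y_{i_1\dots i_k}(z,U(z))=\partial_{i_1}\cdots\partial_{i_k}U(z)$, which is symmetric in the indices. By \eqref{eq:geodesic}, the symmetric part of level $k$ of $\bZ_{st}$ is $(Z_t-Z_s)^{\otimes k}/k!$. Hence the $y$-component of $\Phi_{st}(x_s)$ is the Taylor polynomial of $U$ of degree $N$ at $Z_s$, evaluated at $Z_t$. The error is $O(r^{\ell-N}\eps^{N+1})$, and \eqref{eq:second solution} follows from $\eps\le r\le1$.

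Since $(\ell\wedge N)+1>p$, the remainder in \eqref{eq:second solution} is negligible. So the deterministic processes $x$ and $\bar x$ both solve \eqref{eq:MV} starting from $0$. By Theorem \ref{thm:nonlinear superposition}, $\delta_{x_t}$ and $\delta_{\bar x_t}$ are two different solutions of \eqref{eq:FP}.
\end{proof}

\end{document}
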